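\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\G}{\mathbb G}
\newcommand{\LA}{L_{\mathbb A^1}}
\newcommand{\DA}{\mathcal D_{\mathbb A^1}}

\begin{document}

\title{The triangulated categories of framed and symmetric bispectra over a base scheme}
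\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local description of stable motivic homotopy theory due to Garkusha and Panin is extended from infinite perfect fields to general base schemes, and both transfers and $\bb A^1$-invariance are removed from its axioms. Let $S$ be a quasi-compact quasi-separated scheme with no residue field $\bb F_2$ or $\bb F_3$. It is shown that an $\Omega$-bispectrum of Nisnevich sheaves over $S$ is $\bb A^1$-local if and only if the combination of permutations $\theta=(123)+(132)-(12)(34)$ acts invertibly on its zeroth weight. The condition on residue fields is sharp, and one further axiom removes it. The $\bb A^1$-localization functor is computed explicitly in terms of $\theta$.

As applications, $SH(S)$ is recovered from framed bispectra over every noetherian scheme of finite dimension, and from symmetric bispectra without any $\bb A^1$-localization. For every $S$ it is obtained from pointed Nisnevich sheaves by inverting the single object $\bb A^2-0$.
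\end{abstract}

\maketitle
\thispagestyle{empty}\pagestyle{plain}

\section{Introduction}

Morel and Voevodsky~\cite{MV,Voe1} attach to a scheme $S$ its stable motivic homotopy category $SH(S)$. It can be built in two steps. One first forms the triangulated category $SH_{\nis}(S)$ of $(S^1,\G_m^{\wedge1})$-bispectra of Nisnevich sheaves, and then contracts the affine line by means of a Bousfield localization functor $\LA$. The first step belongs to ordinary sheaf theory, and one would like to describe $\LA$ and its local objects in those terms.

For an infinite perfect field $k$ this was done by Garkusha and Panin~\cite[Theorems 2.1, 2.3, 2.4]{GP} with the help of Voevodsky's framed correspondences~\cite{Voe2}. They identify $\LA$ with the big framed motive functor of~\cite{GP1}, and $SH(k)$ with the full subcategory of framed bispectra in $SH_{\nis}(k)$. A framed bispectrum has framed transfers, has stable radditive $\bb A^1$-invariant presheaves of homotopy groups, and satisfies cancellation.

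Their proof rests on the strict homotopy invariance theorem~\cite{GP2}. That theorem was extended to finite fields in~\cite{DK,EHKSY} and to imperfect fields by Druzhinin~\cite{Dr} (see~\cite{G} for another proof with the characteristic inverted). It fails over bases of positive dimension. Druzhinin, Kolderup and \O stv\ae r~\cite{DKO1,DKO2} restore it over noetherian bases of finite dimension for presheaves that also satisfy descent for the trivial fiber topology. Hoyois~\cite{Hoy} reconstructs $SH(S)$ from framed sheaves over any base, but keeps the $\bb A^1$-localization. In all of these descriptions $\bb A^1$-invariance is either an axiom or is imposed by localization.

In this paper a local description of $SH(S)$ is given over an arbitrary base, and neither transfers nor the affine line occur in its axioms. Put
   $$\theta=(123)+(132)-(12)(34)\in\bb Z[\Sigma_4].$$
This element acts on $\G_m^{\wedge4}$, and hence on the zeroth weight $\cc E(0)\simeq\Omega^4_{\G_m}\cc E(4)$ of any $\Omega$-bispectrum $\cc E$. Call a point of a scheme {\it small\/} if its residue field has two or three elements. Theorem~\ref{locobj} says that, if $S$ has no small points, then
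   $$\cc E\text{ is }\LA\text{-local}\quad\Longleftrightarrow\quad\theta:\cc E(0)\to\cc E(0)\text{ is an equivalence}.$$
Over a noetherian base of finite dimension the condition on the right is checked on stalks. The criterion is false whenever $S$ has a small point, and the same theorem gives one additional axiom which makes it true for every $S$. The resulting full subcategory $SH^\theta_{\nis}(S)$ is always equivalent to $SH(S)$. The number of factors cannot in general be lowered from four (see Remark~\ref{four}).

The functor $\LA$ is computed in Theorem~\ref{locfunctor}. Over a field with at least four elements it is a sequential colimit of finite complexes of $\G_m$-contractions. It follows that, away from small points, $\LA$ preserves connectivity of $\Omega$-bispectra stalk by stalk, with no loss depending on the dimension of the base (see Corollary~\ref{stalk}).

Next, we return to framed bispectra. Theorem~\ref{framed} shows that they recover $SH(S)$ over every noetherian scheme of finite dimension, provided that the internal Hom in the cancellation axiom is the derived one. Over an infinite perfect field the two readings of the axiom agree by~\cite{GP1}. With the underived reading the theorem of Garkusha and Panin is false over $\bb Z_{(p)}$ (see Example~\ref{dvr}). We do not reprove strict homotopy invariance, and we make no claim about the big framed motive functor over a general base.

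The last section treats symmetric bispectra. For these the condition on $\theta$ holds automatically, so that the Nisnevich local homotopy category of symmetric bispectra is $SH(S)$ if and only if $S$ has no small points (see Theorem~\ref{symm}). The exceptions disappear when the suspension coordinate is changed: for every $S$, formally inverting $\bb A^2-0$ in pointed Nisnevich sheaves yields $SH(S)$ (see Theorem~\ref{plane}). By contrast, inverting $\bb P^1$ yields the theory of Annala and Iwasa~\cite{AI}, which is not $\bb A^1$-invariant.

Voevodsky's cyclic permutation lemma~\cite{Voe1} deduces from $\bb A^1$-invariance that even permutations act trivially on smash powers of spheres. The new ingredient here, Lemma~\ref{key}, provides a converse. The telescope of Theorem~\ref{locfunctor} is modelled on Morel's construction of the stable $\bb A^1$-localization~\cite{Mor}, with the cone of $\theta$ in place of the affine line. The device of killing $(\bb A^1,0)$ by factoring the unit of its multiplication is also used by Burghardt~\cite{Bur}, for a different purpose.

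Throughout the paper $S$ is a quasi-compact quasi-separated scheme and $Sm/S$ is the category of smooth separated $S$-schemes of finite presentation. We work with $\infty$-categories, so all limits and colimits are homotopy limits and colimits. Internal Hom objects are written $[-,-]$. We put $\G=(\bb G_m,1)$, $A=(\bb A^1,0)$ and $\Omega=[\G,-]$.

\section{The triangulated category of $\theta$-bispectra}\label{sectheta}

Let $\cc D$ be the symmetric monoidal stable $\infty$-category of Nisnevich sheaves of spectra on $Sm/S$. Its objects are the presheaves taking $\emptyset$ to zero and elementary Nisnevich squares to cartesian squares. We write $F_f$ for the sheaf associated with a presheaf $F$. A {\it local equivalence\/} is a map inverted by $F\mapsto F_f$. A pointed presheaf and its suspension spectrum in $\cc D$ are denoted by the same letter. If $S$ is noetherian of finite dimension, then local equivalences are detected by the sheaves $\pi_*^{\nis}$ and Postnikov towers converge in $\cc D$~\cite[\S3.1]{MV}.

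The sheaf condition involves only finite limits of spectra, so limits and colimits in $\cc D$ are computed sectionwise. The objects $X_+$, $X\in Sm/S$, are compact generators, and $[P,-]$ preserves colimits if $P$ is compact. A sheaf $F$ is $\bb A^1$-invariant if and only if $[A,F]=0$. The reflection onto the subcategory $\DA$ of such sheaves is the Suslin construction $C_*F=|F(\Delta^\bullet\times-)|$ (see~\cite[\S2.3]{MV}). It commutes with $[P,-]$ for compact $P$, and its kernel is a tensor ideal.

A {\it bispectrum\/} $\cc E$ is a sequence of presheaves of spectra $\cc E(j)$, $j\geq0$, called its weights, together with maps $\cc E(j)\to\Omega\cc E(j+1)$. It is an {\it $\Omega$-bispectrum\/} if the weights are sheaves and the structure maps are equivalences. Then $SH_{\nis}(S)$ is the homotopy category of $\Omega$-bispectra. An arbitrary bispectrum represents the object of $SH_{\nis}(S)$ with weights
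   \begin{equation}\label{stab}
    \colim_n\Omega^n(\cc E(j+n)_f)
   \end{equation}
(see~\cite{Hov}). An $\Omega$-bispectrum is $\LA$-local if and only if all of its weights are $\bb A^1$-invariant. Since $C_*$ commutes with $\Omega$, the functor $\LA$ is $C_*$ applied in each weight. By definition, $SH(S)=SH_{\nis}(S)/\ker\LA$.

Consider the scheme
   $$W=\spec\bb Z[u^{\pm1},v^{\pm1},(u-1)^{-1},(v-1)^{-1},(u-v)^{-1}].$$
A field has a point of $W$ exactly when it has at least four elements. Hence a scheme has no small points if and only if it is covered by open subschemes which admit a morphism to $W$. We also write $W$ for the base change to $S$.

Any scheme mapping to a scheme without small points has none itself. So there is a presheaf $O$ on $Sm/S$ such that $O(X)$ is a point if $X$ has no small points and is empty otherwise. For $F\in\cc D$ set $F^\circ=[O_+,F]$. Explicitly, $F^\circ(X)$ is the limit of the spectra $F(Y)$ over all $Y\to X$ with $Y$ having no small points. The natural map $F\to F^\circ$ is an equivalence on every scheme without small points. In particular, $F^\circ=F$ if $S$ has none.

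We can now define the functor which will compute $\LA$. Let
   $$K=\cone(\theta:\G^{\wedge4}\to\G^{\wedge4})\in\cc D.$$
Put $B=W$. If a morphism $S\to W$ is given, one may instead put $B=S$. In both cases $B$ carries the units $u,v$, and the point $(u,v,v,v)$ gives maps $B_+\xrightarrow{s}\G^{\wedge4}\to K$. For $F\in\cc D$ set
   $$\Gamma F=\cone\bigl(B_+\wedge[K,F]\to K\wedge[K,F]\xrightarrow{ev}F\bigr),$$
   $$\Gamma^\infty F=\colim(F\to\Gamma F\to\Gamma^2F\to\cdots),\qquad\cc M_\theta(F)=(\Gamma^\infty F)^\circ.$$
When $B=S$ we have $\cc M_\theta=\Gamma^\infty$, and $\Gamma F$ is the pushout of
   \begin{equation}\label{push}
    F\xleftarrow{\ s^*\ }\Omega^4F\xrightarrow{\ \theta^*\ }\Omega^4F.
   \end{equation}

\begin{thm}\label{locfunctor}
For every $\Omega$-bispectrum $\cc E$, the sheaves $\cc M_\theta(\cc E(j))$ are the weights of an $\Omega$-bispectrum $\cc M_\theta(\cc E)$. The maps $\cc E\to\cc M_\theta(\cc E)$ make $\cc M_\theta$ a localization functor on $SH_{\nis}(S)$ isomorphic to $\LA$. If $S$ has no small points, its kernel is compactly generated by the cones of the arrows $\Sigma^\infty_{\G}(X_+\wedge\theta)$, $X\in Sm/S$.
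\end{thm}

The local objects are described by the following definition.

\begin{dfn}\label{deftheta}
Let $SH^\theta_{\nis}(S)$ be the full subcategory of $SH_{\nis}(S)$ formed by the $\Omega$-bispectra $\cc E$ such that:
\begin{enumerate}
\item $\theta$ acts on $\cc E(0)\simeq\Omega^4\cc E(4)$ by an equivalence;
\item the maps $\pi_*\cc E(j)(X)\to\pi_*\cc E(j)(X\times W)$ are injective for all $j\geq0$ and $X\in Sm/S$.
\end{enumerate}
\end{dfn}

Over a noetherian base of finite dimension, axiom (1) says that $\theta$ is bijective on the sheaves $\pi_*^{\nis}(\cc E(0))$.

\begin{thm}\label{locobj}
An $\Omega$-bispectrum is $\LA$-local if and only if it belongs to $SH^\theta_{\nis}(S)$. The natural functor $SH^\theta_{\nis}(S)\to SH(S)$ is an equivalence of triangulated categories with quasi-inverse $\cc M_\theta$. Axiom $(2)$ is a consequence of axiom $(1)$ if and only if $S$ has no small points.
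\end{thm}

The proofs will be given after three lemmas and an example. A permutation $\tau$ acts on a smash power by moving the $i$th coordinate to the place $\tau(i)$.

\begin{lem}\label{key}
Let $P$ be a pointed smooth $S$-scheme, $X\in Sm/S$ and $u,v\in P(X)$. Suppose that $f,g$ are regular functions on $X\times P$ which vanish along the base point and satisfy
   $$f(u)=1,\qquad f(v)=0,\qquad g(v)=1.$$
Put $N=X_+\wedge A$, and let $s_N:N\to N\wedge P^{\wedge4}$ be given by the point $(u,v,v,v)$. Then there are maps of pointed presheaves $p_1,\ldots,p_4:N\wedge P^{\wedge4}\to N$ such that
   $$p_1s_N=\id,\qquad p_2s_N=*,\qquad p_i\circ(N\wedge\tau)=p_{\tau^{-1}(i)}\quad(\tau\in\Sigma_4).$$
Moreover, the composite $N\to N\wedge P^{\wedge4}\to N\wedge\cone(\theta:P^{\wedge4}\to P^{\wedge4})$ has a retraction in $\cc D$.
\end{lem}

\begin{proof}
Set
   $$p_i(x,a,t_1,\ldots,t_4)=\Bigl(x,\ a\,f(x,t_i)\prod_{l\ne i}g(x,t_l)\Bigr).$$
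The second coordinate vanishes if $a=0$ or if some $t_l$ is the base point. So $p_i$ is defined on the smash product, and the three identities are read off from the formula. In the homotopy category of $\cc D$ the third of them gives
   $$p_1\circ(N\wedge\theta)=p_3+p_2-p_2=p_3,\qquad p_2\circ(N\wedge\theta)=p_1+p_3-p_1=p_3.$$
Hence $p_1-p_2$ extends over the cone of $N\wedge\theta$. Since $(p_1-p_2)s_N=\id$, any such extension is a retraction.
\end{proof}

The lemma applies to $P=\G$ and any morphism $(u,v):X\to W$, with
   \begin{equation}\label{fg}
    f(t)=\frac{(t-1)(t-v)}{(u-1)(u-v)},\qquad g(t)=\frac{t-1}{v-1}.
   \end{equation}
Say that $F\in\cc D$ is {\it $\bb A^1$-invariant off small points\/} if $[A,F](X)=0$ for all $X\in Sm/S$ without small points. By Zariski descent, it is enough to check this for those $X$ which admit a morphism to $W$.

\begin{lem}\label{weights}
Let $F\in\cc D$. If $[K,F]=0$, or if $\Omega^4F$ is $\bb A^1$-invariant off small points, then $F$ is $\bb A^1$-invariant off small points. Consequently, if $\cc E$ is an $\Omega$-bispectrum and $[K,\cc E(j)]=0$ for one value of $j$, then every weight of $\cc E$ is $\bb A^1$-invariant off small points.
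\end{lem}

\begin{proof}
Suppose $X$ maps to $W$. By Lemma~\ref{key}, $N=X_+\wedge A$ is a retract both of $N\wedge K$ and of $N\wedge\G^{\wedge4}$. So $[A,F](X)$ is a retract both of $[A,[K,F]](X)$ and of $[A,\Omega^4F](X)$. This proves the first assertion. It applies successively to $\cc E(j),\cc E(j+4),\cc E(j+8),\ldots$. The remaining weights are obtained from these by applying $\Omega$, which preserves $\bb A^1$-invariance off small points.
\end{proof}

\begin{lem}\label{facts}
$(1)$ Even permutations of $\G^{\wedge4}$ are homotopic to the identity in $\DA$. Hence $C_*K=0$ and $C_*[K,F]=0$ for all $F\in\cc D$.

$(2)$ The projection $W_+\to S^0$ has a section in $\DA$.

$(3)$ For all $F\in\cc D$, the map $C_*F\to C_*(F^\circ)$ is an equivalence. If $F$ is $\bb A^1$-invariant off small points, then $F^\circ$ is $\bb A^1$-invariant.
\end{lem}

\begin{proof}
(1). This is Voevodsky's argument~\cite{Voe1}. In $\DA$ there is an equivariant equivalence $S^4\wedge\G^{\wedge4}\simeq\bb A^4/(\bb A^4-0)$. An even permutation has degree one on $S^4$. Its matrix is a product of elementary matrices in $SL_4(\bb Z)$, and so is $\bb A^1$-homotopic to the identity. Thus $\theta=1+1-1$ is the identity in $\DA$, and $C_*K=0$. As $K$ is compact, $C_*[K,F]=[K,C_*F]=0$.

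(2). Let $Y\in Sm/S$ and let $V\subset\bb A^1_Y$ be the complement of pairwise disjoint sections $a_1,\ldots,a_r$. By Zariski descent the cone of $V_+\to(\bb A^1_Y)_+$ is $\bigoplus_i\bb A^1_Y/(\bb A^1_Y-a_i)$. The map from $(\bb A^1_Y)_+$ to the $i$th summand is zero in $\DA$, because the section $a_i+1$ is an $\bb A^1$-equivalence $Y\to\bb A^1_Y$ which avoids $a_i$. Therefore $V_+\to Y_+$ has a section in $\DA$. Apply this to $\bb A^1-\{0,1\}\to S$ and to $W\to\bb A^1-\{0,1\}$, where the removed sections are $0,1,u$.

(3). The fibre $F'$ of $F\to F^\circ$ vanishes on schemes without small points. Hence $C_*F'(X\times W)=|F'(\Delta^\bullet\times X\times W)|=0$. By (2), $C_*F'(X)$ is a retract of this spectrum, so $C_*F'=0$. The last assertion follows from $[A,F^\circ]=[A,F]^\circ$.
\end{proof}

\begin{ex}\label{points}
Let $R$ be a henselian local ring with a morphism $\spec R\to S$. The functor $X\mapsto X(R)$ preserves finite products and takes elementary Nisnevich squares to pushouts of sets along injections. So for a nonzero Abelian group $\Lambda$ there is a sheaf $F_{R,\Lambda}\in\cc D$ whose value on $X$ is the Eilenberg--Mac~Lane spectrum of the group of all functions $X(R)\to\Lambda$. It is not $\bb A^1$-invariant, and
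   $$\Omega F_{R,\Lambda}=F_{R,\Lambda'},\qquad\Lambda'=\Lambda^{R^\times\setminus\{1\}}.$$

If $S$ has a small point, we can take $R=\bb F_3$ or $R=\bb F_2[\varepsilon]/(\varepsilon^2)$. Both rings have exactly two units. Then $F=F_{R,\bb Z}$ satisfies $\Omega F=F$, and $\Sigma_4$ acts trivially on $\Omega^4F$. Thus $(F,F,\ldots)$ is an $\Omega$-bispectrum which satisfies axiom (1) of Definition~\ref{deftheta} and is not $\LA$-local.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{locfunctor}]
Let $F\in\cc D$. By Lemma~\ref{facts}(1), $C_*$ kills $B_+\wedge[K,F]$, and so it inverts $F\to\Gamma F$. Together with Lemma~\ref{facts}(3), this shows that $C_*$ inverts $F\to\cc M_\theta(F)$.

We claim that $\cc M_\theta(F)$ is $\bb A^1$-invariant. Let $b:X\to B$ be a morphism in $Sm/S$, put $N=X_+\wedge A$, and let $\alpha:N\to F$ be any map. By Lemma~\ref{key} and~\eqref{fg}, the composite
   $$N\xrightarrow{(\id,b)}N\wedge B_+\longrightarrow N\wedge K$$
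has a retraction $r$. Let $\tilde\alpha:N\to[K,F]$ be adjoint to $\alpha r$. Then $\alpha$ equals the composite
   $$N\xrightarrow{(\id,b)}N\wedge B_+\xrightarrow{\tilde\alpha\wedge\id}[K,F]\wedge B_+\longrightarrow[K,F]\wedge K\xrightarrow{ev}F.$$
So $\alpha$ becomes zero in $\Gamma F$. The same holds for all shifts of all the sheaves $\Gamma^nF$. Since $N$ is compact, we get $[A,\Gamma^\infty F](X)=0$. Every scheme without small points maps to $B$ Zariski locally, and hence $\Gamma^\infty F$ is $\bb A^1$-invariant off small points. The claim follows from Lemma~\ref{facts}(3).

Thus there is a natural equivalence $\cc M_\theta(F)\simeq C_*F$ under $F$. Since $C_*$ commutes with $\Omega$ and computes $\LA$ in each weight, the first two assertions follow.

Finally, suppose that $S$ has no small points. The cones in the statement are the compact objects $\Sigma^\infty_{\G}(X_+\wedge K)$. An $\Omega$-bispectrum $\cc E$ is right orthogonal to all their shifts if and only if $[K,\cc E(0)]=0$. By Lemmas~\ref{weights} and~\ref{facts}(1) this happens if and only if $\cc E$ is $\LA$-local. Hence these objects generate $\ker\LA$ (see~\cite{Nee}).
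\end{proof}

\begin{proof}[Proof of Theorem~\ref{locobj}]
An $\LA$-local $\Omega$-bispectrum satisfies axioms (1) and (2) by parts (1) and (2) of Lemma~\ref{facts} respectively.

Conversely, axiom (1) says that $[K,\cc E(4)]=0$. By Lemma~\ref{weights} every weight of $\cc E$ is then $\bb A^1$-invariant off small points. If $S$ has no small points, we conclude that $\cc E$ is local, and so axiom (2) holds as well. In general we get $[A,\cc E(j)](X\times W)=0$ for all $X$ and $j$. The spectrum $[A,\cc E(j)](X)$ is a natural direct summand of $\cc E(j)(X\times\bb A^1)$. So under axiom (2) its homotopy groups inject into those of $[A,\cc E(j)](X\times W)$, and hence vanish. Thus $\cc E$ is local.

The subcategory of local objects is equivalent to $SH(S)$, with quasi-inverse $\LA\simeq\cc M_\theta$. If $S$ has a small point, the bispectrum of Example~\ref{points} satisfies (1) but is not local, and therefore it violates (2).
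\end{proof}

For an $\Omega$-bispectrum $\cc E$ and $j<0$ put $\cc E(j)=\Omega^{-j}\cc E(0)$. The next statement bounds a stalk of $\LA\cc E$ in terms of the stalks of $\cc E$ at the same point.

\begin{cor}\label{stalk}
Let $\cc E$ be an $\Omega$-bispectrum, $j,m\in\bb Z$, and let $x$ be a point of $X\in Sm/S$ which is not small. If the Nisnevich stalks $\cc E(i)_x$ are $m$-connective for all $i\leq j$, then $(\LA\cc E)(j)_x$ is $m$-connective.
\end{cor}

\begin{proof}
We may shrink $X$ so that it maps to $W$. As $C_*$ and $\Omega$ commute with restriction to $Sm/X$, we may further assume that $S=X=B$. Suppose that $(\Omega^rF)_x$ is $m$-connective for all $r\geq0$. By~\eqref{push}, $\Omega^r\Gamma F$ is the cone of a map $\Omega^{r+4}F\to\Omega^rF\oplus\Omega^{r+4}F$. So $\Gamma F$ has the same property as $F$, and hence so has $\Gamma^\infty F$. Now take $F=\cc E(j)$ and apply Theorem~\ref{locfunctor}.
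\end{proof}

\begin{rem}\label{four}
If $S=\spec\bb R$, no element $r\in\bb Z[\Sigma_n]$ with $n\leq3$ can replace $\theta$ in Theorem~\ref{locobj}. Indeed, $r$ would have to act invertibly on $\G^{\wedge n}$ in $SH(\bb R)$. Real and complex realization take $\G$ to $S^0$ and $S^1$ respectively, so $r$ would act by $\pm1$ on the trivial representation and on the sign representation. Modulo $3$ these are the only simple representations of $\Sigma_n$, and hence $r$ would be a unit of $\bb F_3[\Sigma_n]$. Now take $R=\bb R$ and $\Lambda=\bb F_3^{\bb R}$ in Example~\ref{points}. Then $\Lambda'\cong\Lambda$, so $F_{R,\Lambda}$ is every weight of an $\Omega$-bispectrum. The element $r$ acts invertibly on its weights, and axiom (2) holds because $W(\bb R)\neq\emptyset$. But this bispectrum is not local.
\end{rem}

\section{Useful lemmas}

In this section we show that framed transfers supply what is needed to apply Section~\ref{sectheta}. Let $Fr_*(S)$ be Voevodsky's category of framed correspondences~\cite{Voe2,GP1}. We only use levels zero and one. A correspondence of level one from $Y$ to $Y'$ consists of a closed subset $Z\subset\bb A^1_Y$ finite over $Y$ (the support), an \'etale neighbourhood $V$ of $Z$, a function $\phi$ on $V$ with zero set $Z$ (the framing), and a morphism $\gamma:V\to Y'$. The coordinate on $\bb A^1_Y$ is denoted by $t$.

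For $e\in\cc O(Y)^\times$, let $\langle e\rangle$ be the correspondence from $Y$ to $Y$ with framing $et$. Put $\sigma=\langle1\rangle$. A presheaf of Abelian groups on $Fr_*(S)$ is {\it stable\/} if $\sigma^*=\id$, and {\it radditive\/} if it takes finite disjoint unions to products. In the next two lemmas $\cc F$ is a stable radditive $\bb A^1$-invariant framed presheaf. The following rules are standard (cf.~\cite{GP2}).

\begin{lem}\label{rules}
Let $c=(Z,V,\phi,\gamma)$ be a correspondence of level one from $Y$ to $Y'$.

$(1)$ If $Z=Z_1\sqcup Z_2$ and $c_1,c_2$ are the restrictions of $c$ to the two parts, then $c^*=c_1^*+c_2^*$ on $\cc F(Y')$.

$(2)$ If $V$ is open in $\bb A^1_Y$, $Z$ is a section $t=a$, and $\phi=(t-a)w$ with $w$ invertible on $V$, then $c^*=\langle w(a)\rangle^*\gamma(a)^*$ on $\cc F(Y')$.
\end{lem}

\begin{proof}
(1). Taking a disjoint union of neighbourhoods of $Z_1$ and $Z_2$, we factor $c$ through the fold map $\nabla:Y'\sqcup Y'\to Y'$. By radditivity $\nabla^*=r_1^*+r_2^*$, where $r_i$ is the correspondence of level zero which is the identity on the $i$th summand and empty on the other. Replacing $\nabla$ by $r_i$ in the factorization gives $c_i$.

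(2). Let $\lambda$ be a parameter and put $z=a+\lambda(t-\lambda a)$. On the open set where $z\in V$, the framing $(t-\lambda a)w(z)$ and the morphism $\gamma(z)$ define a correspondence from $Y\times\bb A^1$ with support $t=\lambda a$. It equals $c$ for $\lambda=1$ and $\gamma(a)\circ\langle w(a)\rangle$ for $\lambda=0$.
\end{proof}

We shall also use the linear homotopy between two monic polynomials of the same degree. Its zero set is finite over the base. If the two polynomials have the same invertible constant term, then this zero set lies in $\bb G_m$.

Let $\cc F_{-n}(X)\subset\cc F(X\times\bb G_m^n)$ be the subgroup of sections which vanish whenever one of the $n$ coordinates is set to $1$. The next lemma is well known over a field (cf.~\cite{AGP}). We give a proof which works over any base.

\begin{lem}\label{sign}
Even permutations act trivially on $\cc F_{-4}(X)$ for all $X\in Sm/S$.
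\end{lem}

\begin{proof}
Let $x,y$ be the coordinates on $U=X\times\bb G_m^2$ and put $q(t)=(t-y)(t-y^{-1})$. Let $Y\subset U$ be the open subscheme where $q(x)$ is invertible, that is, where $x-y$ and $xy-1$ are invertible.

We first show that $\cc F(U)\to\cc F(Y)$ is injective. Consider the polynomials
   $$h=1+t(t-x)q(t),\qquad h_0=(t-x)h,\qquad h_1=1+(t^3-1-x)q(t).$$
Both $h_0$ and $h_1$ are monic of degree five with constant term $-x$. Together with the morphism $\gamma(t)=(t,y)$ over $X$, they therefore define homotopic correspondences $c_0,c_1$ from $U$ to $U$. Since $h\equiv1$ modulo $t-x$, Lemma~\ref{rules} gives $c_0^*=\id+(c')^*$, where $c'$ has support $\{h=0\}$. Since $h\equiv h_1\equiv1$ modulo $q$, both $c'$ and $c_1$ factor through $Y$. So $\id=c_1^*-(c')^*$ vanishes on the kernel of $\cc F(U)\to\cc F(Y)$, as required.

Next, let $\alpha\in\cc F_{-2}(X)$ and let $\tau$ be the transposition of $x$ and $y$. The framings
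   $$\frac{(t-x)(t-y)}{x-y}\qquad\text{and}\qquad\frac{(t-1)(t-xy)}{x-y},$$
together with the morphism $\gamma(t)=(t,xy/t)$ over $X$, define homotopic correspondences from $Y$ to $U$. Each support consists of two disjoint sections. By Lemma~\ref{rules} the first correspondence takes $\alpha$ to $(\alpha+\langle-1\rangle^*\tau^*\alpha)|_Y$. The second takes $\alpha$ to zero, because $\gamma(1)=(1,xy)$ and $\gamma(xy)=(xy,1)$. By injectivity, $\alpha=-\langle-1\rangle^*\tau^*\alpha$. Replacing $\alpha$ by $\tau^*\alpha$, we get $\tau^*\alpha=-\langle-1\rangle^*\alpha$.

Apply this to each pair of coordinates of $\bb G_m^4$, with the other two absorbed into $X$. We see that all transpositions act on $\cc F_{-4}(X)$ by the same operator $-\langle-1\rangle^*$. A product of two transpositions therefore acts as the square of one of them, which is the identity.
\end{proof}

Small points are dealt with by transfers along extensions of degrees two and three, in the spirit of the treatment of finite fields in~\cite{DK,EHKSY}.

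\begin{lem}\label{small}
Suppose that $S$ is noetherian of finite dimension. Let $F$ be a presheaf of spectra whose presheaves of homotopy groups are framed, stable, radditive and $\bb A^1$-invariant. Then $F_f\to(F_f)^\circ$ is an equivalence.
\end{lem}

\begin{proof}
The assertion is Zariski local on $S$, so we may assume that $93$ or $46$ is invertible. Accordingly, put
   $$(h_2,h_3)=(t^2+t+1,\ t^3+t+1)\qquad\text{or}\qquad(h_2,h_3)=(t^2+1,\ t^3-t+1).$$
The discriminants are $-3,-31$ in the first case and $-4,-23$ in the second. The first pair has no roots in $\bb F_2$ and the second has none in $\bb F_3$. Hence the zero schemes $Z_i\subset\bb A^1_S$ of the $h_i$ are finite \'etale over $S$ and have no small points. Put $Z=Z_2\sqcup Z_3$.

Let $\cc F=\pi_nF$. The polynomials $h_3$ and $th_2$ are monic cubics and $h_2(0)=1$. By Lemma~\ref{rules} we have $\id=c_3^*-c_2^*$ on $\cc F(X)$. Here $c_3$ and $c_2$ are the correspondences from $X$ to $X$ with supports $X\times Z_3$ and $X\times Z_2$ and framings $h_3$ and $th_2$. Removing from $\bb A^1\times Z_i$ the complement of the diagonal in $Z_i\times Z_i$, we get an \'etale neighbourhood of $Z_i$ which maps to $Z_i$. So $c_i$ factors through the projection $X\times Z_i\to X$, naturally in $X$. It follows that $\cc F$ is a retract of $\cc F(Z\times-)$ as a presheaf on $Sm/S$.

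Let $H\in\cc D$ be the Eilenberg--Mac~Lane object of the sheaf $\cc F_{\nis}$. If $X$ is henselian local, then $Z\times X$ is a finite disjoint union of henselian local schemes. Hence $[Z_+,H]$ is the Eilenberg--Mac~Lane object of the sheaf associated with $\cc F(Z\times-)$, and $H$ is a retract of $[Z_+,H]$. Since $O\times Z=Z$, we have $[Z_+,H]\simeq[Z_+,H]^\circ$. Therefore $H\simeq H^\circ$.

For $G\in\cc D$ let $\Phi(G)$ be the fibre of $G\to G^\circ$. The functor $\Phi$ is exact and preserves limits, and we have shown that it kills the Postnikov layers of $F_f$. So $\Phi(\tau_{\leq n}F_f)\simeq\Phi(\tau_{\leq m}F_f)$ for all $m\leq n$. The sections of the right hand side have no homotopy groups above degree $m$. As $m$ is arbitrary, $\Phi(\tau_{\leq n}F_f)=0$. Passing to the limit over $n$, we get $\Phi(F_f)=0$.
\end{proof}

\section{Recovering $SH(S)$ from framed bispectra}

In this section $S$ is noetherian of finite dimension, with no condition on its residue fields.

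\begin{dfn}\label{deffr}
Let $SH^{fr}_{\nis}(S)$ be the full subcategory of $SH_{\nis}(S)$ formed by the bispectra $\cc E$, not necessarily $\Omega$-bispectra, such that for all $j\geq0$:
\begin{enumerate}
\item the presheaves $\pi_*\cc E(j)$ admit framed transfers for which they are stable, radditive and $\bb A^1$-invariant;
\item (cancellation) the map $\cc E(j)\to\Omega(\cc E(j+1)_f)$ is a local equivalence.
\end{enumerate}
\end{dfn}

This differs from~\cite[Definition 2.2]{GP} in two respects. We do not require the transfers to come from framings on the spaces of $\cc E$, and axiom (2) has $\cc E(j+1)_f$ in place of $\cc E(j+1)$. Over an infinite perfect field the second change makes no difference, because the sublemma of~\cite[Section~12]{GP1} says that $\Omega\cc E(j+1)\to\Omega(\cc E(j+1)_f)$ is a local equivalence in the presence of (1). So over such a field every framed bispectrum in the sense of~\cite{GP} satisfies Definition~\ref{deffr}.

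\begin{thm}\label{framed}
All objects of $SH^{fr}_{\nis}(S)$ are $\LA$-local. The natural functor $SH^{fr}_{\nis}(S)\to SH(S)$ is an equivalence of triangulated categories with quasi-inverse $\cc M_\theta$.
\end{thm}

\begin{proof}
Let $\cc E\in SH^{fr}_{\nis}(S)$. By axiom (2), the sheaves $\cc E(j)_f$ form an $\Omega$-bispectrum $\cc E_f$ which represents $\cc E$. The composite
   $$\cc E(0)\longrightarrow\Omega^4\cc E(4)\longrightarrow\Omega^4(\cc E(4)_f)\simeq\cc E(0)_f$$
is a local equivalence. So the second arrow, which is $\Sigma_4$-equivariant, is surjective on sheaves of homotopy groups. The presheaves of homotopy groups of its source are $(\pi_*\cc E(4))_{-4}$, and even permutations act trivially on them by Lemma~\ref{sign}. It follows that $\theta$ acts as the identity on $\pi_*^{\nis}(\cc E(0)_f)$. Hence $[K,\cc E(4)_f]=0$.

By Lemma~\ref{weights} each $\cc E(j)_f$ is $\bb A^1$-invariant off small points. By Lemma~\ref{small} we have $\cc E(j)_f\simeq(\cc E(j)_f)^\circ$, and this sheaf is $\bb A^1$-invariant by Lemma~\ref{facts}(3). Thus $\cc E$ is local.

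Conversely, let $\cc E$ be an $\LA$-local $\Omega$-bispectrum. It satisfies (2), and its presheaves of homotopy groups are radditive and $\bb A^1$-invariant. By Voevodsky's lemma (see~\cite{Voe2} and~\cite[Appendix~A]{EHKSY}), a framed correspondence of level $n$ from $X$ to $Y$ is a map of pointed sheaves
   $$X_+\wedge(\bb P^1,\infty)^{\wedge n}\to Y_+\wedge(\bb A^1/\bb G_m)^{\wedge n}.$$
Here $\sigma$ corresponds to the canonical motivic equivalence $(\bb P^1,\infty)\to\bb A^1/\bb G_m$. This gives a functor $Fr_*(S)\to SH(S)$ taking $\sigma$ to the identity. The presheaves $\pi_*\cc E(j)$ are represented in $SH(S)$, and so they satisfy (1). The theorem now follows from Theorems~\ref{locfunctor} and~\ref{locobj}.
\end{proof}

The change in the cancellation axiom cannot be avoided. The failure of strict homotopy invariance in positive dimension was found in~\cite[Section~13]{DKO1}. The next example shows that it persists after stabilization in the $\G$-direction.

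\begin{ex}\label{dvr}
Let $S=\spec\bb Z_{(p)}$. We construct a bispectrum which satisfies all the axioms of~\cite[Definition 2.2]{GP} and is not $\LA$-local.

Let $G_n(X)=H^0(X_{\bb Q},\cc K^M_n)\otimes\bb Q$, where $\cc K_n^M$ is unramified Milnor $K$-theory. The $\cc K^M_n$ are $\bb A^1$-invariant Nisnevich sheaves with transfers. Multiplication by the coordinate of $\bb G_m$ is an isomorphism $\cc K^M_n\cong(\cc K^M_{n+1})_{-1}$ compatible with transfers (see~\cite{Ros,Deg}). Framed correspondences act on $G_n$ through the finite correspondences defined by their supports.

Let $M_n(X)\subset G_n(X)$ consist of the sections which vanish on every connected component of $X$ meeting the closed fibre. The support of a framed correspondence is finite and flat over its source. So if the source is connected and meets the closed fibre, then every component of the support meets it too. Hence $M_n$ is a framed subpresheaf. It is a Nisnevich sheaf, because rational Milnor $K$-theory injects under finite field extensions. It is stable, radditive and $\bb A^1$-invariant, and $M_n\cong(M_{n+1})_{-1}$. The sectionwise Eilenberg--Mac~Lane spectra of the $M_n$ therefore form a bispectrum $\cc E$ satisfying the axioms of~\cite{GP}.

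Let $\cc E'$ be the $\Omega$-bispectrum~\eqref{stab} representing $\cc E$. Then
   $$\pi_{-1}[A,\cc E'(1)](S)=\colim_n\widetilde H^1_{\nis}(A\wedge\G^{\wedge n},M_{n+1}).$$
Let $Q_n$ be the quotient sheaf $G_n/M_n$. Since $G_{n+1}$ is $\bb A^1$-invariant, the boundary maps
   $$\widetilde H^0(A\wedge\G^{\wedge n},Q_{n+1})\to\widetilde H^1_{\nis}(A\wedge\G^{\wedge n},M_{n+1})$$
are injective. They are compatible with the transition maps.

Let $z$ be the coordinate on $\bb A^1_S$ and let $U=\{1+pz\ne0\}$. As $Q_1$ vanishes on $\bb Q$-schemes, the class of $1+pz$ on $U$ and the zero section on $\bb A^1_{\bb Q}$ glue to a section of $Q_1$ over $\bb A^1_S$. It vanishes at $z=0$. Its image at the $n$th stage restricts on $U\times\bb G_m^n$ to the class of the symbol $\{1+pz,t_1,\ldots,t_n\}$. This symbol is nonzero, since its iterated residue along $t_n=0,\ldots,t_1=0$, $1+pz=0$ is $\pm1$. Its class in $Q_{n+1}$ is nonzero as well, because $M_{n+1}(U\times\bb G_m^n)=0$. So the colimit is nonzero and $\cc E'(1)$ is not $\bb A^1$-invariant.
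\end{ex}

\section{Recovering $SH(S)$ from symmetric bispectra}

Let $S$ be arbitrary again. Given an object $P$ of a presentably symmetric monoidal $\infty$-category $\cc C$, let $\cc C[P^{-1}]$ be the universal such category under $\cc C$ in which $P$ is invertible~\cite[Proposition 2.9]{Rob}. By~\cite[Proposition 1.3.14]{AI} it is the $\infty$-category of symmetric $\Omega$-spectra with respect to $P$. The weights $\cc E(j)=\Omega^\infty(P^{\wedge j}\wedge\cc E)$, $j\geq0$, jointly detect equivalences. By~\cite[Corollary 2.22]{Rob} and the cyclic permutation lemma, $SH(S)$ is the homotopy category of $\DA[\G^{-1}]$.

If $P$ is invertible, then the automorphism group of $P^{\wedge4}$ in the homotopy category is isomorphic to that of the unit, and so is Abelian. Therefore
   \begin{equation}\label{even}
    \text{even permutations act trivially on $P^{\wedge4}$ in $\cc C[P^{-1}]$.}
   \end{equation}

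\begin{dfn}
Let $SH^\Sigma_{\nis}(S)$ be the homotopy category of $\cc D[\G^{-1}]$, that is, of symmetric $\Omega$-bispectra of Nisnevich sheaves.
\end{dfn}

No $\bb A^1$-localization enters this definition.

\begin{thm}\label{symm}
The canonical functor $SH^\Sigma_{\nis}(S)\to SH(S)$ is a Bousfield localization. It inverts a morphism $\cc E\to\cc E'$ if and only if $\cc E(j)(X)\to\cc E'(j)(X)$ is an equivalence for all $j\geq0$ and all $X\in Sm/S$ without small points. It is an equivalence of categories if and only if $S$ has no small points.
\end{thm}

\begin{proof}
By the universal properties, $\DA[\G^{-1}]$ is the Bousfield localization of $\cc D[\G^{-1}]$ at the tensor ideal generated by $A$. Its local objects are those with $[A,\cc E]=0$, that is, those with $\bb A^1$-invariant weights.

For $\cc E\in\cc D[\G^{-1}]$ put $\cc E^\circ=[O_+,\cc E]$. The weights of this object are the sheaves $\cc E(j)^\circ$. Since $O\times O=O$, the assignment $\cc E\mapsto\cc E^\circ$ is a localization functor. By~\eqref{even}, $\theta$ is the identity in $\cc D[\G^{-1}]$, so the image of $K$ there is zero. Hence $[K,\cc E(j)]=0$ for all $j$, and $\cc E^\circ$ is $\bb A^1$-local by Lemmas~\ref{weights} and~\ref{facts}(3). Conversely, if $\cc E$ is $\bb A^1$-local, then $\cc E\simeq\cc E^\circ$ by Lemma~\ref{facts}(3). So the two localization functors have the same local objects and are isomorphic. This proves the second assertion, as well as the third when $S$ has no small points.

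If $S$ has a small point, let $R$ be the ring with two units of Example~\ref{points}. The functor $X\mapsto\Sigma^\infty X(R)_+$ extends to a symmetric monoidal colimit preserving functor from $\cc D$ to spectra. It takes $\G$ to the sphere spectrum, and so factors through $\cc D[\G^{-1}]$. It takes $A$ to a nonzero spectrum. Thus $A$ is nonzero in $SH^\Sigma_{\nis}(S)$, whereas it is zero in $SH(S)$.
\end{proof}

The punctured plane has enough points over every field, and with it no exceptions remain. Let $\cc H$ be the $\infty$-category of pointed Nisnevich sheaves of spaces on $Sm/S$.

\begin{thm}\label{plane}
Let $P=\bb A^2-0$, pointed at $(1,1)$. For every $S$ there is an equivalence of symmetric monoidal $\infty$-categories $\cc H[P^{-1}]\simeq\DA[\G^{-1}]$ under $\cc H$. In particular, $SH(S)$ is the homotopy category of symmetric $\Omega$-spectra of pointed Nisnevich sheaves with respect to $\bb A^2-0$.
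\end{thm}

\begin{proof}
Let $x,y$ be the coordinates on $\bb A^2$. Lemma~\ref{key} applies with
   $$X=S,\qquad u=(0,1),\qquad v=(1,0),\qquad f=1-x,\qquad g=1-y.$$
The maps $p_1$ and $p_2$ differ by a $3$-cycle, so they are homotopic in $\cc H[P^{-1}]$ by~\eqref{even}. Hence $\id_A=p_1s_N\simeq p_2s_N=*$, and $A$ is a zero object of $\cc H[P^{-1}]$. The same is true of $A'=(\bb A^1,1)\cong A$.

In $\cc H$ the object $P$ is the pushout of
   $$\bb G_m\times\bb A^1\longleftarrow\bb G_m\times\bb G_m\longrightarrow\bb A^1\times\bb G_m.$$
The corresponding diagram of wedges has pushout $A'\vee A'$. Dividing by it, we see that the cofibre of $A'\vee A'\to P$ is the pushout of $\G\wedge A'\leftarrow\G^{\wedge2}\to A'\wedge\G$. Therefore $P\simeq S^1\wedge\G^{\wedge2}$ in every pointed presentably symmetric monoidal $\infty$-category under $\cc H$ in which $A$ is a zero object.

It follows that $S^1$ and $\G$ are invertible in $\cc H[P^{-1}]$. In particular this category is stable, and then $A=0$ implies that $\bb A^1_+\to S^0$ is an equivalence. It also follows that $P$ is invertible in $\DA[\G^{-1}]$. The latter category is universal under $\cc H$ among those in which $S^1$ and $\G$ are invertible and $\bb A^1_+\to S^0$ is an equivalence. So the two categories have the same universal property.
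\end{proof}

\end{document}
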